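\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Odd-degree descent fails for Massey products modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12G05; 55S30, 14G12}

\begin{document}

\begin{abstract}
For every $n\geq 6$ we construct an $n$-fold Massey product in mod $2$ Galois cohomology which does not vanish, but which vanishes over an extension of odd degree. This answers a question of Merkurjev and Scavia. We also give an explicit tenfold example over $\Q$.
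\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field with absolute Galois group $\Gamma_F$, and let $p$ be a prime. The Massey product of characters $\chi_1,\dots,\chi_n\in H^1(F,\Z/p\Z)$ is a subset $\ang{\chi_1,\dots,\chi_n}$ of $H^2(F,\Z/p\Z)$. It is \emph{defined} if it is non-empty, and it \emph{vanishes} if $0$ belongs to it. Write $U_{n+1}$ for the group of upper unitriangular matrices of size $n+1$ over $\F_p$. A \emph{lift} of $(\chi_1,\dots,\chi_n)$ is a continuous homomorphism $\rho\colon\Gamma_F\to U_{n+1}$ with $\rho_{i,i+1}=\chi_i$ for all $i$. By a theorem of Dwyer \cite{Dw}, the product vanishes exactly when a lift exists, and it is defined exactly when a lift exists modulo the center of $U_{n+1}$.

The Massey Vanishing Conjecture of Min\'a\v{c} and T\^an \cite{MT} asserts that, for $n\geq3$, every defined product vanishes. It is
\begin{itemize}
\item[--] true for $n=3$, by work of Hopkins--Wickelgren, Matzri, Efrat--Matzri and Min\'a\v{c}--T\^an (see \cite{EM,MT});
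\item[--] true over number fields, by Harpaz--Wittenberg \cite{HW2};
\item[--] true for $n=4$ and $p=2$, by Merkurjev--Scavia \cite{MS};
\item[--] false for $n=4$ and $p$ odd, by Min\'a\v{c}--T\^an--Tho \cite{MTT}.
\end{itemize}

From now on $p=2$. The proof in \cite{MS} works with quaternion algebras and quadratic forms. Extensions of odd degree cannot split the former or make the latter isotropic, and the Introduction of \cite{MS} raises the corresponding question for Massey products.

\begin{question}[Merkurjev--Scavia]\label{question}
Let $L/F$ be a field extension of odd degree. If a mod $2$ Massey product of $n$ characters of $\Gamma_F$ vanishes over $L$, does it vanish over $F$?
\end{question}

The answer is yes for $n\leq 3$, where vanishing amounts to the vanishing of cup products. It is also yes for $n=4$, by \cite[Corollary 3.9]{MSdeg} and the main theorem of \cite{MS}. We show that the answer is no for all $n\geq6$.

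\begin{thm}\label{mainthm}
Let $n\geq 6$ and let $\ell$ be an odd prime. There exist a finitely generated field $F$ of characteristic $0$, a cyclic extension $L/F$ of degree $\ell$, and linearly independent $\chi_1,\dots,\chi_n\in H^1(F,\Z/2\Z)$ such that $\ang{\chi_1,\dots,\chi_n}$ vanishes over $L$ but not over $F$. If $n\geq7$, the product is not defined over $F$.
\end{thm}

With a longer product one can take $F=\Q$. Here rational numbers stand for their Kummer characters.

\begin{thm}\label{rational}
The mod $2$ Massey product
\[\ang{2,\,2,\,-34,\,17,\,-1,\,17,\,2,\,2,\,17,\,-1}\]
does not vanish over $\Q$. It vanishes over every number field of odd degree having at least two places of odd local degree above $2$, for instance over the cubic subfield of $\Q(\zeta_{31})$.
\end{thm}

Thus the splitting variety of a Massey product can have a zero-cycle of degree $1$ and no rational point. It also follows that, for $n\geq6$, the extensions of $F$ over which a given product vanishes cannot in general be described as those which kill a fixed Galois cohomology class with $2$-primary coefficients, or as those which make a fixed quadratic form isotropic.

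Our results do not decide Question \ref{question} for $n=5$, for fields containing $\sqrt{-1}$, or in its version for odd primes. They settle no new case of the Massey Vanishing Conjecture itself.

The proofs run as follows.
\begin{enumerate}
\item To a lift $r$ of a sequence $(a,0,b,b,0,a')$ we attach two Brauer classes $\eps(r)$ and $\eps'(r)$. Over $\Q_2$, with $a=a'=(-1)$ and $b=(2)$, either class can be nonzero, but not both (Proposition \ref{key}).
\item For Theorem \ref{mainthm} we take the generic field $L$ carrying $\ell$ lifts of the same characters, and we let $F$ be the field fixed by their cyclic permutation. A lift over $F$ would turn any $\ell$ lifts over $\Q_2$ into a new one. A computation with divisors shows that this operation adds the pairs $(\eps,\eps')$. This contradicts (1).
\item For Theorem \ref{rational}, the last six characters restrict over $\Q_2$ to those of (1), and two reciprocity laws force $\eps$ and $\eps'$ to be nonzero. Over a larger field the two conditions can be met at different dyadic places. We check that there is no other Brauer--Manin obstruction, and we conclude by a theorem of Harpaz--Wittenberg.
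\end{enumerate}

We end with the relation to earlier work. The treatment of splitting varieties follows Harpaz--Wittenberg \cite{HW2}. The primes $2$ and $17$ are borrowed from their example of an undefined fourfold product \cite[Example A.15]{GMT}; that product stays undefined over all extensions of odd degree. Step (2) uses stabilizers of divisors in a representation, as in the study of negligible classes by Merkurjev--Scavia \cite{MSlift}. Other homogeneous spaces with a zero-cycle of degree $1$ and no rational point were found by Florence \cite{Fl}; see also Linh--Wang \cite{LW}.

\subsection*{Notation}
All cochains and homomorphisms on Galois groups are continuous, and $\partial$ is the coboundary. For a field $K$ of characteristic $0$ we write $H^i(K)=H^i(K,\Z/2\Z)$ and identify $H^2(K)$ with $\Br(K)[2]$. The Kummer character of $c\in K^\times$ is $(c)$, and $(c,d)=(c)\cup(d)$. For a local field we embed $H^2(K)$ in $\Z/2\Z$ by the local invariant. The matrix units are $E_{ij}$, and $e_{ij}=1+E_{ij}$. For a lift $\rho$ we set $x_i=x_i(\rho)=\rho_{i,i+2}$.

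\section{Preliminaries}

\subsection{Lifts}
Cochains $\rho_{ij}$, for $i<j$, are the entries of a homomorphism to $U_{n+1}$ if and only if
\begin{equation}\label{entries}
\partial\rho_{ij}=\sum_{i<k<j}\rho_{ik}\cup\rho_{kj}.
\end{equation}
The right side is a cocycle once the equations with smaller $j-i$ hold. If $\chi_j=0$, then lifts of $(\chi_1,\dots,\chi_{j-1})$ and $(\chi_{j+1},\dots,\chi_n)$ combine to a block diagonal lift of $(\chi_1,\dots,\chi_n)$.

\begin{lemma}\label{tame}
Let $K$ be a complete discretely valued field of residue characteristic different from $2$, and let $\rho$ be a lift of unramified characters $\chi_1,\dots,\chi_n$. Let $\tau$ be an element of the inertia group generating its maximal pro-$2$ quotient, and set $t_i=x_i(\tau)$. Then
\[t_i\chi_{i+2}=t_{i+1}\chi_i\qquad(1\leq i\leq n-2).\]
\end{lemma}

\begin{proof}
Put $T=\rho(\tau)$. For $\sigma\in\Gamma_K$ we have $\rho(\sigma)T=T^q\rho(\sigma)$ with $q$ odd. The first upper diagonal of $T$ is zero, so $T^q$ and $T$ agree on the first three upper diagonals. Now compare the entries $(i,i+3)$.
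\end{proof}

\begin{lemma}\label{dihedral}
Let $d\in\Q^\times$ be a non-square, and let $w\in\Q(\sqrt d)^\times$ have norm $d'$. Each of the cocycles $(d')\cup(d)$ and $(d)\cup(d')$ is the coboundary of a cochain which factors through the Galois closure of $\Q(\sqrt d,\sqrt w)$ and restricts to $(w)$ on $\Gamma_{\Q(\sqrt d)}$.
\end{lemma}

\begin{proof}
Let $\alpha_0$ and $\alpha_1$ be square roots of $w$ and of its conjugate. Define $u$ by $\sigma\alpha_0=(-1)^{u(\sigma)}\alpha_{(d)(\sigma)}$. Since $(\alpha_0\alpha_1)^2=d'$, we get $\partial u=(d')\cup(d)$. Adding to $u$ the pointwise product of $(d)$ and $(d')$ reverses the order.
\end{proof}

\subsection{Specialization}
The following form of versality is standard.

\begin{lemma}\label{special}
Let a finite group $H$ act faithfully and linearly on a vector space $V$ over a field $k$ of characteristic $0$, and let $E=k(V)^H$. For every field $K\supset k$ and every $\varphi\colon\Gamma_K\to H$, there is a homomorphism $s\colon\Gamma_K\to\Gamma_E$ whose composite with $\Gamma_E\to H$ is $\varphi$, and such that $s^*(c)=(c)$ for all $c\in k^\times$.
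\end{lemma}

\begin{proof}
Let $\Gamma_K$ act on $\overline K(V)$, on the coefficients as usual and on $V$ through $\varphi$. The fixed field $K'$ contains $E$, and it is purely transcendental over $K$ by Hilbert 90. The composite $\Gamma_{K'}\to\Gamma_E\to H$ is the inflation of $\varphi$. Finally, $\Gamma_{K'}\to\Gamma_K$ has a section, given by the action on the coefficients of iterated Puiseux series.
\end{proof}

\subsection{Splitting varieties}\label{splitting}
Fix $\chi_1,\dots,\chi_n\in H^1(\Q)$. Let $U=U_{n+1}$, and let $U'$ be the subgroup generated by the $e_{ij}$ with $j-i\geq2$, so that $U/U'=(\Z/2\Z)^n$. Embed $U$ in some $\SL_N(\Q)$. The group $U/U'$ acts on $\SL_N/U'$ on the right, and we let $X$ be the twist of this variety by $(\chi_1,\dots,\chi_n)$. Then $X$ is a homogeneous space of $\SL_N$ with geometric stabilizer $U'$ and fundamental group $U\times_{U/U'}\Gamma_\Q$. For a field $K\supset\Q$, a $K$-point of $X$ determines a lift over $K$ up to conjugation by $U'$, and all lifts arise in this way; see \cite{PS,HW2}.

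The abelianization $M$ of $U'$ is an $\F_2$-vector space. It has a basis formed by the classes $m_i$ of $e_{i,i+2}$ and $m_i'$ of $e_{i,i+3}$. The group $\Gamma_\Q$ fixes the $m_i'$, and
\begin{equation}\label{action}
\sigma m_i=m_i+\chi_{i+2}(\sigma)m_i'+\chi_{i-1}(\sigma)m'_{i-1},
\end{equation}
where terms with indices out of range are omitted. Let $M^\vee$ be the dual module. We write $\Br_1$ for the algebraic Brauer group and $\Br_{\nr}$ for the unramified one.

\begin{prop}\label{brauer}
Let $K$ be a field containing $\Q$.
\begin{enumerate}
\item[(a)] We have $\Br_{\nr}(X_K)\subset\Br_1(X_K)$.
\item[(b)] There is a homomorphism $\Theta\colon\Br_1(X_K)\to H^1(K,M^\vee)$, natural in $K$, whose kernel is the image of $\Br(K)$. If $P,P_0\in X(K)$ give the lifts $\rho,\rho_0$, then
\[C(P)-C(P_0)=\Theta(C)\cup[\rho\rho_0^{-1}],\qquad[\rho\rho_0^{-1}]\in H^1(K,M).\]
For $\psi\in H^1(K)$ and $\eta\in H^1(X_K,\Z/2\Z)$ we have $\Theta(\psi\cup\eta)=\psi\otimes\eta|_{U'}$.
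\item[(c)] If $K$ is a number field and some element of $\prod_wX(K_w)$ is orthogonal to $\Br_{\nr}(X_K)$, then $X(K)\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
These facts underlie \cite{HW2}; we recall the arguments.

(a) By Bogomolov's formula \cite{Bo}, it is enough to split every central extension of $U'$ by $\Q/\Z$ in which commuting elements have commuting lifts. For $j-i\in\{2,3\}$ choose a lift $\tilde e_{ij}$ of order $2$. For $j-i\geq4$ put $\tilde e_{ij}=[\tilde e_{ik},\tilde e_{kj}]$, where $i+2\leq k\leq j-2$. For fixed $i,j$, the lifts of all the $e_{ik}$ and $e_{kj}$ generate a group of class $2$, in which commutators are bimultiplicative. Hence $\tilde e_{ij}$ has order $2$. It is independent of $k$, because $e_{ik}e_{ik'}$ commutes with $e_{kj}e_{k'j}$. The $\tilde e_{ij}$ therefore satisfy the Steinberg relations, which present $U'$.

(b) The geometric units of $X$ are constant and its geometric Picard group is $M^\vee$, so $\Theta$ is provided by the Hochschild--Serre spectral sequence. Both formulas follow from \cite[Theorem 4.1.1]{Sk}. For the first, apply it to the $M$-torsor which compares the tautological lift on $X_K$ with $\rho_0$.

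(c) This is \cite[Th\'eor\`eme B]{HW1}, which treats homogeneous spaces of $\SL_N$ whose geometric stabilizer is finite and supersolvable as a group with outer Galois action. It applies because $U'$ is filtered by normal subgroups of $U$ with quotients of order $2$.
\end{proof}

\section{The key proposition}

Let $r\colon\Gamma_K\to U_7$ be a lift of a sequence of the form
\begin{equation}\label{shape}
(a,0,b,b,0,a').
\end{equation}
By \eqref{entries}, the cochains $x_1,x_2,x_4,x_5$ are characters and $b\cup b=0$ in $H^2(K)$. The entries $(1,4)$, $(4,7)$, $(2,5)$, $(3,6)$ and $(2,6)$ give, in this order,
\begin{equation}\label{relations}
b\cup x_1=a\cup x_2,\qquad b\cup x_5=a'\cup x_4,\qquad b\cup x_2=b\cup x_4=x_2\cup x_4=0
\end{equation}
in $H^2(K)$. We define
\[\eps(r)=b\cup x_1=a\cup x_2,\qquad\eps'(r)=b\cup x_5=a'\cup x_4.\]
Let $w_0$ be the antidiagonal permutation matrix. The automorphism $g\mapsto w_0\,{}^tg^{-1}w_0$ of $U_7$ reverses the sequence \eqref{shape} and exchanges $\eps$ and $\eps'$.

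\begin{prop}\label{key}
Let $K=\Q_2$, $a=a'=(-1)$ and $b=(2)$. As $r$ runs over the lifts of \eqref{shape}, the pair $(\eps(r),\eps'(r))$ takes exactly the values $(0,0)$, $(1,0)$ and $(0,1)$.
\end{prop}

\begin{proof}
Over $\Q_2$ the symbols $(-1,2)$ and $(2,2)$ are zero, while $(-1,-1)$ and $(2,5)$ are not. The square classes orthogonal to $2$ are $\pm1$ and $\pm2$. By \eqref{relations}, both $x_2$ and $x_4$ are among them. If $\eps(r)=\eps'(r)=1$, then $x_2,x_4\in\{(-1),(-2)\}$. This gives $x_2\cup x_4=(-1,-1)\neq0$, contrary to \eqref{relations}.

The block sum of lifts of $(a)$, $(b,b)$ and $(a')$ gives $(0,0)$. To get $(1,0)$, we first lift $(a,0,b,b)$. Take $x_1=(5)$, $x_2=(-1)$ and any $x_3$ with $\partial x_3=b\cup b$. The classes $a\cup x_2+x_1\cup b$ and $x_2\cup b$ are zero, so we can choose $r_{14}$ and $r_{25}$. Adding $(5)$ to $r_{14}$ changes the obstruction to choosing $r_{15}$ by $(5,2)$. We may therefore assume that this obstruction is zero. The block sum of the resulting lift with the lift of $(a')$ gives $(1,0)$. By symmetry, $(0,1)$ also occurs.
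\end{proof}

\begin{rmk}
The three pairs of Proposition \ref{key} add up to the missing pair $(1,1)$. So the missing pair is attained by a zero-cycle of odd degree, though not by a point. Both theorems come from forcing this pair by global means.
\end{rmk}

\section{Proof of Theorem \ref{mainthm}}

Fix an odd prime $\ell$. Let $G_n^0\subset(U_{n+1})^\ell$ be the group of $\ell$-tuples of matrices having the same first upper diagonal. Let $G_n=G_n^0\rtimes\Z/\ell\Z$, where $\Z/\ell\Z$ permutes the coordinates cyclically. The common diagonal defines linearly independent characters $\chi_1,\dots,\chi_n$ of $G_n$. Let $V_n$ be the regular representation of $G_n$, and put
\[F_n=\Q(V_n)^{G_n},\qquad L_n=\Q(V_n)^{G_n^0}.\]
The extension $L_n/F_n$ is cyclic of degree $\ell$. The first projection $G_n^0\to U_{n+1}$ shows that $\ang{\chi_1,\dots,\chi_n}$ vanishes over $L_n$.

We first treat $n=6$, over the constant field $k=\Q_2$. Write $G=G_6$, $V=V_6$ and $F=k(V)^G$, and \emph{suppose that a lift $\rho\colon\Gamma_F\to U_7$ exists.}

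The equations $\chi_2=\chi_5=\chi_3+\chi_4=0$ define normal subgroups $P\subset U_7$, $H^0\subset G_6^0$ and $H\subset G$. On these subgroups we write $a=\chi_1$, $b=\chi_3=\chi_4$ and $a'=\chi_6$. Let $E=k(V)^H$. The restriction $\rho_E$ of $\rho$ to $\Gamma_E$ lifts a sequence of the form \eqref{shape}.

\begin{lemma}\label{divisors}
There exist $c\in k^\times$ and a character $\psi\colon H\to\Z/2\Z$ such that
\[\eps(\rho_E)=b\cup((c)+\psi)\quad\text{in }H^2(E).\]
\end{lemma}

\begin{proof}
Write $x_1(\rho_E)=(f)$ with $f\in E^\times$, so that $\eps(\rho_E)=b\cup(f)$. Let $N\subset H$ be the kernel of $b$, and choose $\sigma\in H\smallsetminus N$.

Let $D$ be a prime divisor of $V$, with stabilizer $H_D$. No nontrivial element of $H$ fixes $D$ pointwise. Hence $k(V)/E$ is unramified at $D$, with decomposition group $H_D$. Apply Lemma \ref{tame} to the completion of $E$ at $D$. It gives $t_1b=t_2a$ and $t_2b=0$ on $H_D$, where $t_1$ is the parity of $\operatorname{ord}_D(f)$. If $b$ is nonzero on $H_D$, then $t_2=0$, and so $t_1=0$. Thus $H_D\subset N$ whenever $\operatorname{ord}_D(f)$ is odd. The $H$-orbit of such a $D$ consists of two $N$-orbits, which $\sigma$ exchanges. Therefore
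\[\operatorname{div}(f)=\Delta+\sigma\Delta+2\Delta',\]
where $\Delta$ is $N$-invariant and $\Delta'$ is $H$-invariant.

Write $\Delta=\operatorname{div}(y)$ and $\Delta'=\operatorname{div}(z)$. Then $f=c\,y\,\sigma(y)z^2$ for some $c\in k^\times$. The only roots of unity in $k$ are $\pm1$, so $N$ acts on $y$ through a character $\psi_0\colon N\to\{\pm1\}$, and $H$ acts on $z$ by signs. It follows that $y\,\sigma(y)$ is $H$-invariant. This says that $\psi_0$ is invariant under conjugation by $\sigma$ and that $\psi_0(\sigma^2)=1$. Hence $\psi_0$ extends to a character $\psi_1\colon H\to\{\pm1\}$ with $\psi_1(\sigma)=1$.

Choose $w\in k(V)^\times$ on which $H$ acts through $\psi_1$. Then $yw\in k(V)^N$ and
\[f=c\cdot(yw)\,\sigma(yw)\cdot(z/w)^2.\]
The middle factor is a norm from the quadratic extension defined by $b$, so its cup product with $b$ is zero. The Kummer class of $(z/w)^2\in E^\times$ is the character $\psi$ through which $H$ acts on $z/w$.
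\end{proof}

\begin{lemma}\label{characters}
There is a linear combination $\psi_P$ of the characters $a,b,a',x_1,x_2,x_4,x_5$ of $P$ such that
\[\psi(u_1,\dots,u_\ell)=\psi_P(u_1)+\dots+\psi_P(u_\ell)\quad\text{on }H^0.\]
The coefficient of $x_1$ in $\psi_P$ is $1$.
\end{lemma}

\begin{proof}
Let $\psi_P$ be the restriction of $\psi$ to the diagonal copy of $P$. The difference of the two sides of the formula is a $\Z/\ell\Z$-invariant character of $H^0$. It is zero on the diagonal, since $\ell$ is odd. If it were nonzero, the set where it equals $1$ would have $2$-power cardinality, and so would contain a fixed point of $\Z/\ell\Z$. But the fixed points are diagonal. This proves the formula.

The common kernel of the seven characters in $P$ is generated by $e_{35}$ and the $e_{ij}$ with $j-i\geq3$. Put $v=1+E_{34}+E_{45}\in P$. Then
\[e_{35}=v^2,\quad e_{14}=[e_{12},e_{24}],\quad e_{25}=[e_{24},v],\quad e_{36}=[v,e_{46}],\quad e_{47}=[e_{46},e_{67}],\]
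and $e_{ij}=[e_{i,i+2},e_{i+2,j}]$ for $j-i\geq4$. So $\psi_P$ kills this kernel and is a combination of the seven characters. Let $\alpha$ and $\alpha'$ be the coefficients of $x_1$ and $x_2$.

Choose $g\in\Gamma_F$ mapping to $(e_{23},\dots,e_{23})\in G$. Both $\rho(g)$ and $e_{23}$ have first upper diagonal $(0,1,0,0,0,0)$. Conjugation by such a matrix changes the characters $x_1,x_2$ of $P$ to $x_1+a$, $x_2+b$, and fixes the other five. Pull back the identity of Lemma \ref{divisors} along conjugation by $g$ on $\Gamma_E$. The left side changes by $b\cup a$ and the right side by $b\cup(\alpha a+\alpha'b)$. Since $b\cup b=0$, we obtain $(\alpha+1)\,a\cup b=0$ in $H^2(E)$.

Over $k$ there is a block diagonal lift $r$ of \eqref{shape} with $a=(5)$, $b=(2)$ and $a'=0$. Lemma \ref{special}, applied to $(r,\dots,r)$, pulls $a\cup b$ back to $(5,2)\neq0$. Hence $a\cup b\neq0$ in $H^2(E)$, and $\alpha=1$.
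\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $r_1,\dots,r_\ell$ be lifts over $k$ of a single sequence \eqref{shape}, with $b=(2)$, $a'=(-1)$, and $a$ equal to $0$ or $(-1)$. Let $s\colon\Gamma_k\to\Gamma_E$ be given by Lemma \ref{special} for $(r_1,\dots,r_\ell)\colon\Gamma_k\to H$. Then $\rho s$ is a lift of the same sequence. For each $r_j$, the cup products of $b$ with $a,b,a',x_2,x_4$ are zero. Lemmas \ref{divisors} and \ref{characters} therefore give
\begin{equation}\label{sum}
\eps(\rho s)=(2,c)+\sum_{j}\eps(r_j)+\beta\sum_j\eps'(r_j),
\end{equation}
where $\beta$ is the coefficient of $x_5$ in $\psi_P$.

First take $a=0$ and $r_1=\dots=r_\ell=r$. Then $\eps(\rho s)=\eps(r)=0$, so $(2,c)=\beta\eps'(r)$. Both values of $\eps'(r)$ occur: in the lifts of types $(0,0)$ and $(0,1)$ built in Proposition \ref{key}, replace the first $2\times2$ block by the identity. Hence $(2,c)=0$ and $\beta=0$.

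Now take $a=(-1)$. By \eqref{sum} and its mirror image,
\[\eps(\rho s)=\sum_j\eps(r_j),\qquad\eps'(\rho s)=\sum_j\eps'(r_j).\]
Choose $r_1$ of type $(1,0)$, $r_2$ of type $(0,1)$, and the others of type $(0,0)$. Then $\rho s$ has type $(1,1)$, which contradicts Proposition \ref{key}. So there is no lift over $k(V)^G$, and hence none over its subfield $F_6$.

Finally let $n\geq7$. If $\ang{\chi_1,\dots,\chi_n}$ were defined over $F_n$, then $(\chi_1,\dots,\chi_6)$ would have a lift over $F_n$. The upper left embedding $U_7\subset U_{n+1}$ induces $G_6\subset G_n$. Lemma \ref{special}, applied to $\Gamma_{F_6}\to G_6\subset G_n$, would then give a lift over $F_6$. We have just excluded this.
\end{proof}

\section{Proof of Theorem \ref{rational}}

In this section $a=(-1)$, $b=(2)$ and $h=(17)$ in $H^1(\Q)$, and
\[(\chi_1,\dots,\chi_{10})=(b,\ b,\ a+b+h,\ h,\ a,\ h,\ b,\ b,\ h,\ a).\]
Let $X$ be the variety of \S\ref{splitting}, and let $A$ be the Galois group of $\Q(\sqrt{-1},\sqrt2,\sqrt{17})$ over $\Q$. For $g\in A$ set
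\[W_g=\{t\in\F_2^9:\ t_i\chi_{i+2}(g)=t_{i+1}\chi_i(g)\text{ for }1\leq i\leq8\}.\]
In terms of the standard basis $f_1,\dots,f_9$ of $\F_2^9$, these spaces are as follows.
\begin{equation}\label{table}
\begin{array}{c|c|l}
(a,b,h)(g)&(\chi_1,\dots,\chi_{10})(g)&\text{basis of }W_g\\\hline
100&0010100001&f_2,\ f_3+f_4,\ f_5,\ f_7,\ f_9\\
010&1110001100&f_1+f_2,\ f_7\\
110&1100101101&f_1,\ f_4,\ f_7\\
001&0011010010&f_3,\ f_6,\ f_8,\ f_9\\
101&0001110011&f_1,\ f_4+f_5,\ f_9\\
011&1101011110&f_1,\ f_6+f_7+f_8\\
111&1111111111&f_1+f_2+\dots+f_9
\end{array}
\end{equation}
By inspection, for all $g\in A$ and $t\in W_g$,
\begin{equation}\label{orthogonal}
h(g)t_2+b(g)t_5=0,\qquad b(g)(t_5+t_9)=0.
\end{equation}

The elements $4+5\sqrt2$ and $4+\sqrt{17}$ have norms $-34$ and $-1$. From them Lemma \ref{dihedral} produces cochains $u$ and $u'$, unramified at the primes not dividing $34$, with $\partial u=\chi_2\cup\chi_3$ and $\partial u'=\chi_5\cup\chi_6$. For any lift $\rho$, the cochains $x_2+u$, $x_5+u'$ and $x_5+x_9+ah$ are characters, where $ah$ is the pointwise product. Put
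\[B(\rho)=h\cup(x_2+u)+b\cup(x_5+u'),\qquad B'(\rho)=b\cup(x_5+x_9+ah).\]
Applied to the tautological lift on $X$, these formulas define $B,B'\in\Br_1(X)$.

Since $17$ is a square in $\Q_2$, the lower right $7\times7$ block of a lift over $\Q_2$ is as in Proposition \ref{key}.

\begin{lemma}\label{local}
Let $v$ be a place of $\Q$.
\begin{enumerate}
\item[(a)] If $v\neq2$, lifts over $\Q_v$ exist, and they all satisfy $B(\rho)=B'(\rho)=0$.
\item[(b)] Every lift $r$ as in Proposition \ref{key} is the lower right block of a lift $\rho$ over $\Q_2$. For every such $\rho$,
\[B(\rho)=\eps(r)+1,\qquad B'(\rho)=\eps(r)+\eps'(r).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in A$ let $R_g=1+\sum_i\chi_i(g)E_{i,i+1}$.

(a) Let $v$ be a prime not dividing $34$, with Frobenius $g\in A$. Sending Frobenius to $R_g$ gives an unramified lift. For an arbitrary lift, the vector $t$ of Lemma \ref{tame} lies in $W_g$. The invariants of $B(\rho)$ and $B'(\rho)$ are the two expressions in \eqref{orthogonal}, so they vanish.

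Let $v=\infty$. Complex conjugation is the element $g=100$ and $R_g^2=1$, so a lift exists. Both classes vanish because $b=h=0$.

Let $v=17$. Then $a=b=0$. For $g=001$ the matrix $R_g$ has order $4$, and $h$ lifts to a character of order $4$ because $\sqrt{-1}\in\Q_{17}$. So a lift exists. For any lift, $B'(\rho)=0$. The entry $(2,5)$ of \eqref{entries} gives $h\cup x_2=0$, whence $B(\rho)=(17,4\pm5\sqrt2)$. With $\sqrt2\equiv6$ we have $4-5\sqrt2\equiv5^2\pmod{17}$. Thus $4\pm5\sqrt2$ lies in the square class of $1$ or of $-34$, and $B(\rho)=0$.

(b) The sequence $(\chi_1,\chi_2,\chi_3)=((2),(2),(-2))$ has a lift over $\Q_2$. Indeed, its consecutive cup products vanish, and since $\chi_3\neq0$ the last obstruction can be removed by adding a character to $x_1$. As $\chi_4=0$, we may take the block sum of this lift with $r$.

For any $\rho$ with lower right block $r$, we have $b\cup x_5(\rho)=\eps(r)$ and $b\cup x_9(\rho)=\eps'(r)$. Moreover $\sqrt{17}\equiv\pm1\pmod8$, so $4\pm\sqrt{17}\equiv\pm3\pmod8$ and $b\cup u'\neq0$. The formulas follow.
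\end{proof}

\begin{lemma}\label{generation}
Let $L$ be a number field of odd degree. Every element of $\Br_{\nr}(X_L)$ lies in the subgroup generated by $B$, $B'$ and the image of $\Br(L)$.
\end{lemma}

\begin{proof}
Let $C\in\Br_{\nr}(X_L)$ and $\theta=\Theta(C)$. For almost all places $w$ of $L$, the class $C$ vanishes on $X(L_w)$. By Proposition \ref{brauer}(b), at these places
\begin{equation}\label{almost}
\theta\cup[\rho\rho_0^{-1}]=0\quad\text{for all lifts }\rho,\rho_0\text{ over }L_w.
\end{equation}
We consider only such places which are finite, prime to $34$ and unramified for $\theta$. The field $L'=L(\sqrt{-1},\sqrt2,\sqrt{17})$ has Galois group $A$ over $L$.

\emph{Step 1: the shape of $\theta$.} Let $w$ split in $L'$. Take $\rho_0=1$, and let $\rho$ be a ramified homomorphism onto the group generated by $e_{i,i+2}$ or by $e_{i,i+3}$. Then \eqref{almost} shows that $\theta$ vanishes on Frobenius. By Chebotarev's theorem $\theta$ is trivial over $L'$, so it is represented by a cocycle $A\to M^\vee$.

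Let $\theta_i$ and $\theta_i'$ be the values of this cocycle on $m_i$ and $m_i'$. By \eqref{action}, the $\theta_i'$ are characters of $A$ and
\[\partial\theta_i=\chi_{i+2}\cup\theta_i'+\chi_{i-1}\cup\theta'_{i-1}.\]
The ring $H^*(A,\F_2)=\F_2[a,b,h]$ is a domain, and all the $\chi_i$ are nonzero. By induction on $i$, all the $\theta_i'$ vanish. So $\theta$ is given by nine characters $(\theta_1,\dots,\theta_9)$ of $A$.

\emph{Step 2: for all $g\in A$ and $t\in W_g$ we have}
\begin{equation}\label{condition}
\sum_it_i\,\theta_i(g)=0.
\end{equation}
Choose $w$ with Frobenius $g$, and let $q$ be the order of its residue field. The matrix $S=\sum_it_iE_{i,i+2}$ commutes with $R_g$. Put $T=1+S$ and $S'=T^q-1$. Since $q$ is odd, $S'\in S+S^2\F_2[S]$. The standard basis is a disjoint union of chains $e,Se,\dots,S^me$ with $S^{m+1}e=0$. Define $Z$ on each chain by $Z(S^je)=(S')^je$. Then $Z\in U'$ and $ZTZ^{-1}=T^q$.

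We thus obtain two tamely ramified lifts $\rho$ and $\rho_0$. Both send Frobenius to $ZR_g$, and they send a generator of tame inertia to $T$ and to $1$, respectively. For these lifts \eqref{almost} is exactly \eqref{condition}.

\emph{Step 3: linear algebra.} For $1\leq i\leq8$, let $c_i$ be the tuple with $(\theta_i,\theta_{i+1})=(\chi_{i+2},\chi_i)$ and all other entries zero. It is a coboundary by \eqref{action}. The pairs for $c_1,\dots,c_8$ are
\[(a+b+h,b),\ (h,b),\ (a,a+b+h),\ (h,h),\ (b,a),\ (b,h),\ (h,b),\ (a,b).\]
The nonzero entries of $\Theta(B)$ are $\theta_2=h$ and $\theta_5=b$, and those of $\Theta(B')$ are $\theta_5=\theta_9=b$. All ten tuples satisfy \eqref{condition}. It remains to reduce $\theta$ to zero by adding some of them.

We first work modulo $h$, using the first three rows of \eqref{table}.
\begin{enumerate}
\item[(i)] The rows $100$ and $010$ give $\theta_7\equiv0$.
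\item[(ii)] The row $110$ shows that $\theta_1$ and $\theta_4$ are multiples of $a+b$. Using $c_1$ and $c_3$ we arrange $\theta_1\equiv\theta_4\equiv0$.
\item[(iii)] Now the rows $100$ and $010$ give $\theta_2\equiv0$, and the row $100$ shows that $\theta_3$ is a multiple of $b$. Using $c_2$ we arrange $\theta_3\equiv0$.
\item[(iv)] Using $c_5,\dots,c_8$ we arrange $\theta_6\equiv\theta_8\equiv0$.
\item[(v)] By the row $100$, both $\theta_5$ and $\theta_9$ are multiples of $b$. Using $\Theta(B)$ and $\Theta(B')$ we arrange $\theta_5\equiv\theta_9\equiv0$.
\end{enumerate}
We are left with $\theta_i=\lambda_ih$, where $\lambda\in\F_2^9$ is orthogonal to the last four rows of \eqref{table}. The span of these rows contains $f_4+f_5$ and all $f_i$ with $i\neq4,5$. Hence $\theta$ is $0$ or $c_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Suppose that $\rho$ is a lift over $\Q$, and let $r$ be the lower right block of its restriction to $\Q_2$. The local invariants of $B(\rho)$ add up to zero, and so do those of $B'(\rho)$. Lemma \ref{local} then gives $\eps(r)=\eps'(r)=1$. This contradicts Proposition \ref{key}.

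Now let $L$ have odd degree, and let $w_1\neq w_2$ be places above $2$ of odd local degree. At every place $w$ of $L$, lying over a place $v$ of $\Q$, we take the restriction of a lift over $\Q_v$. Above $2$ we choose the type $(1,0)$ at $w_1$, the type $(0,1)$ at $w_2$, and the type $(0,0)$ elsewhere. Restriction multiplies local invariants by $[L_w:\Q_v]$. By Lemma \ref{local}, the invariants of $B$ add up to $1+[L:\Q]=0$ in $\Z/2\Z$, and those of $B'$ add up to $1+1=0$. By Lemma \ref{generation}, the corresponding family of local points is orthogonal to $\Br_{\nr}(X_L)$. Proposition \ref{brauer}(c) gives $X(L)\neq\emptyset$, so the product vanishes over $L$.

Finally, $2$ has order $5$ modulo $31$, so it splits completely in the cubic subfield of $\Q(\zeta_{31})$.
\end{proof}

\begin{rmk}
The variety $X$ has points over every completion of $\Q$, over a cubic field, and over the field $\Q(\sqrt{-1},\sqrt2,\sqrt{17})$ of degree $8$. In particular it has a zero-cycle of degree $1$. By \cite{HW2}, the product of Theorem \ref{rational} is not defined over $\Q$. So definedness, which descends along extensions of odd degree for $n=4$ by \cite[Corollary 3.9]{MSdeg}, also fails to descend over $\Q$.
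\end{rmk}

\end{document}
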